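# A sharp rigidity criterion for minimal maps between cone surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Emam and Seppi proved that every minimal Lagrangian diffeomorphism between closed spherical cone surfaces is an isometry. We remove both the Lagrangian hypothesis and the constant curvature hypothesis, and determine exactly which genera and cone angles force every minimal diffeomorphism to be conformal. The rigid cases include all surfaces of positive total curvature, and hyperbolic cone surfaces of every genus. Rigidity also holds for maps into arbitrary Riemannian manifolds and for singularities with no prescribed asymptotics. The main tool is a criterion, proved with real trees, for an end of a Riemann surface to be a puncture.

## 1. Introduction

A smooth map $\varphi:(S,g)\to(N,h)$ from a surface is *minimal* if its graph is minimal in $(S\times N,g\oplus h)$. It is *weakly conformal* if $\varphi^*h=\lambda g$ for a function $\lambda\ge0$. A minimal diffeomorphism is *minimal Lagrangian* if it preserves area. A conformal minimal Lagrangian diffeomorphism is therefore an isometry.

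### Previous results

Hopf's classical argument shows that a minimal map from a smooth two-sphere is weakly conformal. For singular surfaces, the best rigidity theorem I know of is the following.

> **Theorem** (El Emam–Seppi [ES]). Every minimal Lagrangian diffeomorphism between closed cone surfaces of constant curvature $1$ is an isometry.

The main difficulty there is to show that the ends of the graph are conformally punctures. The proof in [ES] uses associated surfaces in $\mathbb R^3$, so it needs both constant curvature and the Lagrangian condition.

In the opposite direction, Toulisse [T1, T2] proved that two hyperbolic cone metrics on a marked surface, with all angles less than $\pi$, are related by a minimal diffeomorphism isotopic to the identity. If corresponding angles agree, it can be taken Lagrangian. This extends the theorem of Labourie and Schoen for smooth surfaces.

### New results

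Throughout, $\Sigma$ is a closed connected oriented surface, $P\subset\Sigma$ is finite, and $S=\Sigma\setminus P$. Metrics and maps are smooth on $S$. A *cone metric* is a metric with integrable curvature that has the form
$$e^{2f}|z|^{\theta/\pi-2}|dz|^2,\qquad f\text{ bounded},$$
near each point of $P$. The number $\theta>0$ is the cone angle at that point.

Fix $G\ge0$ and $\theta,\theta'\in(0,\infty)^n$. Consider two cone surfaces of genus $G$, with angles $\theta$ and $\theta'$ respectively. A diffeomorphism between their regular parts has *type* $(G,\theta,\theta')$ if it takes the $j$-th puncture to the $j$-th puncture for each $j$.

**Theorem 1.** *Put $m_j=\lceil \max(\theta_j,\theta_j')/\pi\rceil-2$. The following are equivalent.*

**(a)** *Every minimal diffeomorphism of type $(G,\theta,\theta')$ is conformal.*

**(b)** *Statement (a) holds whenever each of the two metrics has constant curvature.*

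**(c)** *One of the following holds:*

- $\sum_j m_j>4G-4$;
- *$G=1$ and the nonzero $m_j$ form the list $(1,-1)$, up to order;*
- *$G=2$ and the nonzero $m_j$ form the list $(3,1)$, up to order.*

*If $\theta=\theta'$, these are also equivalent to:*

**(d)** *Every minimal Lagrangian diffeomorphism of type $(G,\theta,\theta)$ between metrics of the same constant curvature is an isometry.*

By Gauss–Bonnet, a spherical cone surface satisfies $\sum(\theta_j/\pi-2)>4G-4$. So Theorem 1 contains the theorem of [ES]. It also gives rigidity in curvature $-1$, for example in these cases:

- A sphere with angles $(\pi/4,\pi/4,\pi/4,\beta)$, where $\pi<\beta<2\pi$.
- A torus with angles $(\pi/2,9\pi/4)$.
- A surface of genus $G\ge2$ with $4G-3$ angles slightly larger than $2\pi$.

In the first case there is a hyperbolic metric for each cross-ratio of the four points. Metrics with different cross-ratios admit no minimal diffeomorphism respecting the labels. Thus **the bound $\pi$ in Toulisse's existence theorems cannot be replaced by any larger number.**

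The rigidity comes from a theorem that needs neither a diffeomorphism nor conical asymptotics. Call a nonnegative symmetric 2-tensor on $S$ *pinched* if each $p\in P$ is surrounded by piecewise smooth Jordan curves that converge to $p$ and whose lengths tend to $0$.

Cone metrics are pinched. More generally, so is any metric of finite area whose ends are conformally punctures, because the lengths $L(r)$ of coordinate circles satisfy $\int L(r)^2\,dr/r\le2\pi\,\mathrm{Area}$. A diffeomorphism between punctured closed surfaces extends to a homeomorphism of the closed surfaces, so it pulls pinched metrics back to pinched metrics.

Suppose the negative part $K^-$ of the curvature of $g$ is integrable. Define the *angle* at $p$ by
$$\theta_p=\int_{\partial D}\kappa\,d\ell+\int_{D\setminus\{p\}}K\,dA\ \in(-\infty,+\infty],\tag{1}$$
where $D$ is a small disc about $p$ and $\kappa$ is the geodesic curvature. By Gauss–Bonnet, $\theta_p$ is independent of $D$ and is the limit of $\int_{\partial D}\kappa\,d\ell$ as $D$ shrinks to $p$. For a cone metric it is the cone angle (see Section 2).

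**Theorem 2.** *Let $(N,h)$ be any Riemannian manifold, and let $\varphi:(S,g)\to(N,h)$ be a minimal map such that $g$ and $\varphi^*h$ are pinched. Suppose $\varphi$ is not weakly conformal. Let $M$ be $S$ with the conformal structure of the graph, and let $q$ be the $(2,0)$-part of $g$ on $M$.*

**(i)** *Every end of $M$ is conformally a puncture.*

**(ii)** *If $K_g^-$ is integrable, then every $\theta_p$ is finite. The differential $q$ is nonzero, holomorphic on $M$ and meromorphic at the punctures, with $\operatorname{ord}_pq\ge\theta_p/\pi-2$. In particular,*
$$\sum_{p\in P}\big(\lceil\theta_p/\pi\rceil-2\big)\le-2\chi(\Sigma).\tag{2}$$

**Corollary 3.**

**(i)** *Suppose $g$ is pinched, $K_g^-$ is integrable and $\int_SK_g\,dA>0$. Then every minimal map $\varphi:(S,g)\to(N,h)$ with $\varphi^*h$ pinched is weakly conformal. In particular, every minimal Lagrangian diffeomorphism from $(S,g)$ onto any pinched surface is an isometry.*

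**(ii)** *If a minimal diffeomorphism between pinched surfaces of nonnegative curvature is not conformal, then both surfaces are flat and the map is locally affine.*

Inequality (2) and Corollary 3 extend to nonorientable surfaces by passing to the orientation cover.

**Sources of the ideas.** Counting zeros of a quadratic differential is Hopf's method. For minimal Lagrangian maps between spherical cone metrics, the local bound on the order appears as a remark in [ES, §4.3]. Lemma 4 is a form of the Bochner formula of Schoen and Yau [SY]. Viewing the projection to a leaf space as a harmonic map to a tree follows Wolf [W2]. The construction in Section 5 adapts the description of hyperbolic metrics by Hopf differentials [W1]. The main new ingredient is Proposition 5, which controls the ends of the graph with no information on curvature.

## 2. The Hopf differential

Let $\varphi$ be minimal, and let $M$ be $S$ with the conformal structure of $g+\varphi^*h$. The graph embedding is conformal and harmonic. So $\mathrm{id}:M\to(S,g)$ and $\varphi:M\to(N,h)$ are harmonic, and their Hopf differentials are holomorphic and opposite:
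$$g^{2,0}=q,\qquad(\varphi^*h)^{2,0}=-q.$$
The map $\varphi$ is weakly conformal exactly when $q\equiv0$.

We also write $q$ for its coefficient in a local coordinate $z=x+iy$. Then
$$g=q\,dz^2+E|dz|^2+\bar q\,d\bar z^2,$$
and positivity of $g$ means $E>2|q|$. The corresponding weak inequality holds for $\varphi^*h$. Since $2|a|+2\operatorname{Re}a=4(\operatorname{Re}\sqrt a)^2$ for $a\in\mathbb C$, every curve $\gamma$ satisfies
$$2\int_\gamma|\operatorname{Re}\sqrt q|\le \mathrm{Length}_g(\gamma),\qquad 2\int_\gamma|\operatorname{Im}\sqrt q|\le \mathrm{Length}_{\varphi^*h}(\gamma).\tag{3}$$

There is a unique $H>|q|$ with $E=H+|q|^2/H$, and $H|dz|^2$ is a globally defined smooth conformal metric. So the next lemma applies to $g$.

**Lemma 4.** *Let $q$ be a holomorphic quadratic differential and let $\hat g=H|dz|^2=e^{2\psi}|dz|^2$ be a conformal metric with $H>|q|$. Put*
$$g=q\,dz^2+\big(H+|q|^2/H\big)|dz|^2+\bar q\,d\bar z^2.\tag{4}$$
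*Then*
$$dA_g=(H-|q|^2/H)\,dx\,dy,\qquad K_g\,dA_g=K_{\hat g}\,dA_{\hat g}=-\Delta\psi\,dx\,dy.$$
*Moreover, every regular closed curve has the same total geodesic curvature for $g$ and for $\hat g$.*

*Proof.* Put $\eta_0=e^\psi dz$ and $\eta=\eta_0+\bar qe^{-\psi}d\bar z$. These are positively oriented complex coframes with $|\eta_0|^2=\hat g$ and $|\eta|^2=g$. This gives the area form.

Let $\omega=\psi_x\,dy-\psi_y\,dx$, so that $-i\omega=\bar\partial\psi-\partial\psi$. Since $\partial\bar q=0$,
$$d\eta_0=-i\omega\wedge\eta_0,\qquad d\eta=-i\omega\wedge\eta.$$
So both coframes have connection form $\omega$, and both curvature forms equal $-d\omega$.

Along a curve $\gamma$ we have $\kappa_g\,d\ell=d\arg\eta(\gamma')+\omega$, and likewise for $\hat g$ and $\eta_0$. Since $|\eta(\gamma')/\eta_0(\gamma')-1|=|q|/H<1$, this ratio has a single-valued argument. The two integrals therefore agree. ∎

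On a punctured coordinate disc, let $\Psi(r)$ be the mean of $\psi$ over $|z|=r$. The proof gives
$$\int_{|z|=r}\kappa_g\,d\ell=2\pi\big(1+r\Psi'(r)\big).\tag{5}$$

Apply this with $q=0$ to a cone metric of angle $\theta$. The right side is $\theta$ plus $2\pi$ times the derivative, with respect to $\log r$, of the mean of $f$. This derivative has a limit by (1), and the limit is zero because $f$ is bounded. So (1) recovers the cone angle.

For a minimal Lagrangian diffeomorphism, equality of area forms forces $g$ and $\varphi^*h$ to have the same $H$. By Lemma 4 they then have the same angles. Thus the condition $\theta=\theta'$ in Theorem 1(d) loses nothing.

## 3. A criterion for a puncture

**Proposition 5.** *Let $q$ be a holomorphic quadratic differential on $A=\{1<|z|<R_0\}$. Suppose there are noncontractible piecewise smooth Jordan curves $\gamma_k,\gamma_k'$ in $A$, on which $|z|\to1$ uniformly, such that*
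$$\int_{\gamma_k}|\operatorname{Re}\sqrt q|\to0,\qquad\int_{\gamma'_k}|\operatorname{Im}\sqrt q|\to0.$$
*Then $q\equiv0$.*

The two families of curves may be unrelated. There is no growth condition on $q$, and its zeros may accumulate at the boundary.

We use two standard facts about $\mathbb R$-trees.

- A connected metric space is an $\mathbb R$-tree if, for any four points, the two largest of the sums $d_{12}+d_{34}$, $d_{13}+d_{24}$, $d_{14}+d_{23}$ are equal [E, Ch. 3].
- If an isometry $\sigma$ of an $\mathbb R$-tree satisfies $\inf_xd(x,\sigma x)=0$, then it has a fixed point, and $d(x,\sigma x)=2d(x,\operatorname{Fix}\sigma)$ for all $x$ [CM, §1].

Away from its zeros, $q=dw^2$ in a *natural coordinate* $w=s+it$. A *rectangle* will mean a closed, zero-free coordinate rectangle for $(s,t)$. The next lemma is the usual dual tree construction. We include a proof because $|q|$ need not be complete.

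**Lemma 6.** *Let $q\not\equiv0$ be a holomorphic quadratic differential on a simply connected plane domain $X$. There is a continuous map $\Pi$ from $X$ onto an $\mathbb R$-tree $(T,d)$ such that:*

1. *$d(\Pi x,\Pi y)\le\int_c|\operatorname{Re}\sqrt q|$ for every piecewise smooth path $c$ from $x$ to $y$;*
2. *$d(\Pi x,\Pi y)=|s(x)-s(y)|$ for $x,y$ in a rectangle;*
3. *every automorphism of $(X,q)$ induces an isometry of $T$.*

*Proof.* The vertical leaves are the maximal zero-free curves along which $s$ is locally constant. Call a leaf *regular* if neither of its ends converges to a zero of $q$. All but countably many leaves are regular.

In a simply connected domain, two points are joined by at most one geodesic of $|q|$, by Teichmüller's lemma [St, §14]. Hence no leaf is closed, and a leaf meets each horizontal arc at most once.

It follows that an end of a leaf cannot accumulate at a point where $q\ne0$. If it accumulated at a zero without converging to it, it would also accumulate on a small circle about that zero, which is impossible. So each regular leaf is a properly embedded line and separates $X$ into two components. If it crosses a rectangle, it does so in a single segment, whose two sides lie in different components.

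Give the set of regular leaves its transverse measure: on the leaves crossing a horizontal arc, this is $|ds|$. The local measures agree on overlaps, since sliding along leaves preserves $|ds|$. Let $d(x,y)$ be the measure of the set of regular leaves separating $x$ from $y$.

A separating leaf meets every path from $x$ to $y$. Cutting such a path, away from the zeros, into countably many arcs contained in rectangles gives property 1. Thus $d$ is a finite continuous pseudometric. Properties 2 and 3 follow from the construction.

Now take four points. A leaf separating one point from the other three contributes equally to the three sums. A leaf splitting them into two pairs contributes equally to two sums and nothing to the third.

Two disjoint leaves $l,l'$ cannot produce different splittings into pairs. Indeed, the side of $l$ not containing $l'$ is disjoint from the side of $l'$ not containing $l$, whereas pairs from different splittings always intersect. So the two largest sums are equal.

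The metric quotient $T$ of $(X,d)$ is connected, and is therefore an $\mathbb R$-tree. ∎

*Proof of Proposition 5.* Suppose $q\not\equiv0$. Apply Lemma 6 to the universal cover of $A$, and let $\sigma$ be the isometry of $T$ induced by a generator of the deck group. Put $\varepsilon_k=\int_{\gamma_k}|\operatorname{Re}\sqrt q|$.

**Step 1: subharmonic functions that are small on $\gamma_k$.** Let $x_k\in T$ be the image of a lift of a point of $\gamma_k$. By property 1, $d(x_k,\sigma x_k)\le\varepsilon_k\to0$. So $\sigma$ has fixed points $c_k$ with $d(x_k,c_k)\le\varepsilon_k$. The function
$$v_k=d(\Pi(\cdot),c_k)$$
is deck invariant and descends to $A$. It satisfies $v_k\le2\varepsilon_k$ on $\gamma_k$, and it is 1-Lipschitz for the length metric of $|q|$.

By property 2, a rectangle projects to a geodesic segment in $T$ parametrized by $s$. In a tree, the path from $c_k$ to any point of a segment passes through the point of the segment nearest to $c_k$. So on each rectangle
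$$v_k=a_k+|s-s_k|,\tag{6}$$
where $a_k\ge0$ and $s_k$ lies in the range of $s$. Hence $v_k$ is subharmonic away from the zeros of $q$. Being continuous, it is subharmonic on all of $A$.

**Step 2: a limit that vanishes on the inner boundary.** Fix $1<R<R_0$, and let $B_k=\max_{|z|=R}v_k$. For large $k$, the maximum principle between $\gamma_k$ and $|z|=R$ gives
$$v_k(z)\le2\varepsilon_k+B_k\frac{\log|z|}{\log R}.\tag{7}$$
The Lipschitz bound gives $v_k(\sqrt R)\ge B_k-C$, with $C$ independent of $k$. Taking $z=\sqrt R$ in (7), we get $B_k\le2C+4\varepsilon_k$.

By Arzelà–Ascoli, a subsequence of $v_k$ converges locally uniformly to a function $v\ge0$. By (7), $v\to0$ uniformly as $|z|\to1$. By (6), on each rectangle
$$v=a+|s-s_0|\qquad\text{for some }a\ge0,\ s_0\in\mathbb R.$$

Apply the same argument to $-q$ and $\gamma_k'$. It gives a continuous function $u\ge0$ that tends uniformly to $0$ as $|z|\to1$. On each rectangle, $u=b+|t-t_0|$ with $b\ge0$.

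**Step 3: the contradiction.** Put $F=\frac12\log(v^2+u^2)$. On a rectangle,
$$F=\max_{\delta,\delta'\in\{-1,1\}}\log\big|w-(s_0+\delta a)-i(t_0+\delta'b)\big|.$$
So $F$ is subharmonic there and is not identically $-\infty$. Since $F:A\to[-\infty,\infty)$ is continuous, it is also subharmonic across the isolated zeros of $q$.

But $F\to-\infty$ uniformly as $|z|\to1$. For every $L>0$, the maximum principle then gives
$$F(z)\le\max_{|z|=R}F-L\Big(1-\frac{\log|z|}{\log R}\Big),\qquad1<|z|<R.$$
Letting $L\to\infty$ gives $F\equiv-\infty$ on this annulus, a contradiction. ∎

## 4. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Since $\varphi$ is not weakly conformal, $q\not\equiv0$.

**The ends are punctures.** Each end of $M$ has a doubly connected neighbourhood. If the end is not a puncture, it is conformally the inner end of an annulus $\{1<|z|<R_0\}$. Pinching and (3) supply the two families of curves in Proposition 5. Then $q\equiv0$, a contradiction. This proves (i).

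Thus $M=\overline M\setminus P$ for a closed Riemann surface $\overline M$ homeomorphic to $\Sigma$. Now assume that $K_g^-$ is integrable. Fix $p\in P$ and a holomorphic coordinate $z$ centred at $p$.

**The winding number of $q$.** Let $Q(r)$ be the mean of $\log|q|$ over $|z|=r$. By the argument principle, $Q$ is a convex, piecewise linear function of $\log r$. Its slope is the winding number of the coefficient $q(z)$ along the circle. At each radius, the slope jumps by the number of zeros on that circle. As $r\to0$, the slope decreases to a limit $\nu\in\mathbb Z\cup\{-\infty\}$.

Since $e^{2\psi}=H>|q|$, we have $2\Psi-Q\ge0$. By (1) and (5),
$$\frac{d(2\Psi-Q)}{d\log r}\longrightarrow\frac{\theta_p}{\pi}-2-\nu\ \in(-\infty,+\infty]\qquad\text{as }r\to0.$$
If this limit were positive, $2\Psi-Q$ would tend to $-\infty$. Hence
$$\nu\ge\theta_p/\pi-2.\tag{8}$$
In particular, $\nu$ and $\theta_p$ are both finite. The integer slope is therefore constant for small $r$, so $q$ has no zeros in a punctured neighbourhood of $p$.

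**There is no essential singularity.** Under $z=\zeta^2$, the differential $q$ pulls back near $0$ to a zero-free differential with even winding number $2\nu+2$. So the pullback is $\alpha^2$, for a holomorphic 1-form $\alpha$ on a punctured disc.

The preimages of the $g$-short curves about $p$ are Jordan curves $\Gamma_k$ shrinking to $0$. By (3), $\int_{\Gamma_k}|\operatorname{Re}\alpha|\to0$. The period of $\operatorname{Re}\alpha$ therefore vanishes. So $\operatorname{Re}\alpha=dU$ for a harmonic function $U$, whose oscillation on $\Gamma_k$ tends to $0$.

Pass to a subsequence, and change the sign of $\alpha$ if necessary, so that the $\Gamma_k$ are nested and $U\ge-1$ on each of them. By the minimum principle, $U\ge-1$ near $0$. By Bôcher's theorem, $U$ is a multiple of $\log|\zeta|$ plus a function harmonic across $0$. Hence $\alpha=2\partial U$ has at most a simple pole.

So $q$ is meromorphic at $p$, and its order is $\nu$. The divisor of $q$ has degree $-2\chi(\Sigma)$, and $q$ has no poles outside $P$. Since orders are integers, (8) gives (2). ∎

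*Proof of Corollary 3.* (i) If $\varphi$ is not weakly conformal, then Gauss–Bonnet and (2) give
$$\int_SK_g\,dA=2\pi\chi(\Sigma)+\sum_{p\in P}(\theta_p-2\pi)\le0,$$
contrary to the hypothesis.

(ii) Suppose $q\not\equiv0$. Since $K_g\ge0$, Lemma 4 shows that $\log(|q|/H)$ is a negative subharmonic function on $M$. By Theorem 2(i) it extends subharmonically to $\overline M$, so it is constant. Thus $q$ has no zeros on $M$, and by (4) the metric $g$ has constant coefficients in the natural coordinates of $q$. The same argument applies to $\varphi^*h$. So both metrics are flat and $\varphi$ is locally affine. ∎

**Neither pinching hypothesis can be dropped.** For $0<c<1$, the metric
$$d\rho^2+c^2\cos^2\!\rho\,d\phi^2,\qquad|\rho|<\pi/2,\quad \phi\in\mathbb R/2\pi\mathbb Z,$$
has curvature $1$ and two cone points. It is realized by the classical spindle of revolution in $\mathbb R^3$. The Gauss map of the spindle is a nonconformal diffeomorphism onto the band $\{|x_3|<c\}\subset\mathbb S^2$. It is minimal Lagrangian by the Gauss–Codazzi equations and [ES, Appendix A].

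This map satisfies every hypothesis of Corollary 3(i) except the pinching of $\varphi^*h$. Its inverse satisfies every hypothesis except the pinching of $g$.

## 5. Proof of Theorem 1

Clearly (a) implies (b), and it implies (d) when $\theta=\theta'$. We show that (c) implies (a). When (c) fails, we construct counterexamples to (b) and (d).

### Rigidity

Let $\varphi$ be a nonconformal minimal diffeomorphism of type $(G,\theta,\theta')$. Orient the target so that $\varphi$ preserves orientation. The maps $\varphi$ and $\varphi^{-1}$ have the same graph, and their differentials are $q$ and $-q$. Applying Theorem 2 to both gives $\operatorname{ord}_{p_j}q\ge m_j$. Hence $\sum m_j\le4G-4$, which excludes the first case of (c).

In the other two cases $\sum m_j=4G-4$, so the divisor of $q$ is exactly $\sum m_jp_j$.

In genus one, this would give an elliptic function with a single simple pole, which is impossible.

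In genus two, every holomorphic quadratic differential is a product of two holomorphic 1-forms. Its divisor is therefore $(x+\iota x)+(y+\iota y)$, where $\iota$ is the hyperelliptic involution. If this were $3p+p'$ with $p\neq p'$, the two summands would be $2p$ and $p+p'$. Then $p=\iota p=p'$, a contradiction.

Thus (c) implies (a).

### Counterexamples

We use three published results.

- **Masur–Smillie [MS].** Every finite list of integers in $\{-1,1,2,\dots\}$ with sum $4G-4$ is the list of orders of the zeros and poles of a meromorphic quadratic differential on some closed Riemann surface of genus $G$. The only exceptions are $(1,-1)$ and $(3,1)$. Here squares of 1-forms are allowed.
- **McOwen, Troyanov [M, Tr].** Let $X$ be a closed Riemann surface of genus $G$ with marked points $p_j$. If $\theta_j>0$ and $\sum(\theta_j/\pi-2)<4G-4$, then $X$ has a conformal cone metric of curvature $-1$ with angle $\theta_j$ at $p_j$.
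- **Nitsche [N]; see also [FSX].** An isolated singularity of a conformal metric of curvature $-1$ is a cone point or a cusp.

Assume that (c) fails.

**Step 1: the differential.** We find a closed Riemann surface $X$ of genus $G$, distinct points $p_j$, and a nonzero meromorphic quadratic differential $q$ that is holomorphic on $S=X\setminus\{p_1,\dots,p_n\}$ and satisfies
$$\operatorname{ord}_{p_j}q\ge m_j.\tag{9}$$

Note that $m_j\ge-1$. Take the list of nonzero $m_j$ and append $4G-4-\sum m_j$ entries equal to $1$. If the resulting list is not exceptional, apply [MS].

If it is exceptional, then at least one entry was appended, because (c) fails. So the original list was $(-1)$ with $G=1$, or $(3)$ with $G=2$. In the first case take the square of a nonzero holomorphic 1-form. In the second take the square of a holomorphic 1-form with a double zero, and mark that zero.

In all cases, the points with $m_j=0$ may be placed at any further distinct regular points.

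**Step 2: the metric.** After multiplying $q$ by any sufficiently small positive constant, we construct a constant curvature cone metric $g$ with angles $\theta$ and $g^{2,0}=q$. We have
$$\sum(\theta_j/\pi-2)\le\sum m_j\le4G-4,$$
and there are two cases.

*Case 1: $\sum(\theta_j/\pi-2)=4G-4$.* Then $q$ has order exactly $\theta_j/\pi-2$ at $p_j$ and has no other zeros. Take $\hat g=2|q|$ in (4). In natural coordinates,
$$g=\tfrac92\,ds^2+\tfrac12\,dt^2.$$
This metric is flat. Near $p_j$ it is obtained, like $|q|$, by gluing $\theta_j/\pi$ half-planes. So its cone angle is $\theta_j$.

*Case 2: $\sum(\theta_j/\pi-2)<4G-4$.* Let $g_0$ be the conformal hyperbolic metric with angles $\theta$. By (9), the function $b=|q|^2/g_0^2$ is bounded. Scale $q$ so that $b\le1/4$. We solve
$$\Delta_{g_0}f=e^{2f}-be^{-2f}-1,\qquad0\le f\le1.\tag{10}$$

To do so, minimize
$$\int_X\big(|\nabla f|_{g_0}^2+e^{2f}+be^{-2f}-2f\big)\,dA_{g_0}$$
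over $\{f\in W^{1,2}(X):0\le f\le1\}$. A minimizer exists by the direct method, since the Dirichlet integral is conformally invariant and $g_0$ has finite area.

At each point, the function $\tau\mapsto e^{2\tau}+be^{-2\tau}-2\tau$ is convex and has its minimum in $[0,1]$. So truncation to $[0,1]$ does not increase the functional, and the minimizer also minimizes among all bounded $W^{1,2}$ functions. It therefore solves (10) weakly. By elliptic regularity it is smooth on $S$.

Put $\hat g=e^{2f}g_0$. Then $|q|/\hat g\le1/2$, so (4) defines a metric $g$. By Lemma 4 and (10),
$$K_g\,dA_g=(-1-\Delta_{g_0}f)\,dA_{g_0}=-(e^{2f}-be^{-2f})\,dA_{g_0}=-dA_g.$$
Thus $g$ is hyperbolic.

It remains to identify its singularities. The metric $g$ is bi-Lipschitz to $g_0$, and punctures are preserved by quasiconformal maps. So the ends of $g$ are conformally punctures. By Nitsche's theorem, each is a cone point or a cusp.

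The metric $\hat g$ is a cone metric with angles $\theta_j$, since $f$ is bounded and $K_{\hat g}\,dA_{\hat g}=-dA_g$ is integrable. By Lemma 4, the angle (1) of $g$ at $p_j$ is also $\theta_j>0$. By (5), a cusp has angle $0$. So $g$ has a cone point of angle $\theta_j$ at $p_j$.

**Step 3: the map.** Apply Step 2 to $(q,\theta)$ and to $(-q,\theta')$, using the same small scaling of $q$. This gives constant curvature cone metrics $g,g'$ on $S$, with angles $\theta,\theta'$ and with $(2,0)$-parts $q,-q$.

A local diffeomorphism of surfaces with holomorphic Hopf differential is harmonic. Indeed, holomorphicity says that its tension field is orthogonal to the image of its differential. So the identity maps from $S\subset X$ to $(S,g)$ and to $(S,g')$ are harmonic. Moreover, $g+g'$ is a conformal metric on $S\subset X$.

The diagonal in $(S\times S,g\oplus g')$ is therefore minimal. Hence $\mathrm{id}:(S,g)\to(S,g')$ is a minimal diffeomorphism of type $(G,\theta,\theta')$. It is not conformal, since $q\not\equiv0$. Thus (b) fails.

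If $\theta=\theta'$, use the same $\hat g$ for $q$ and $-q$. By Lemma 4, the metrics $g$ and $g'$ then have the same area form and the same constant curvature. The identity is minimal Lagrangian and is not an isometry, so (d) fails as well. ∎
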